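\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\title{Semiregular Relative Difference Sets of Gauss Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wocjan asked whether an abelian $(m,n,m,m/n)$ relative difference set can have $n$ larger than the
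smallest of the prime powers in the factorization of $m$. If $n$ is a prime power, this cannot
happen for a set with naive character values. Using the Gauss values recently introduced by Schmidt,
we answer the question affirmatively. More generally, let $n\ge2$ be a power of $2$ and let $m_0$ be odd.
We show that an abelian $(m,n,m,m/n)$ relative difference set with $m=2^tm_0$ exists for some $t$
if and only if no prime divides $m_0$ exactly once. In that case it exists for all large $t$.
The proof combines a family of seeds with Gauss values and a recursive construction which can change
the entries of a perfect array, subject only to their span and their second moment.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be an abelian group of order $mn$ with a subgroup $N$ of order $n>1$.
An $m$-subset $R$ of $\Gamma$ is a \emph{semiregular relative difference set} relative to $N$,
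with parameters $(m,n,m,m/n)$, if the quotients of distinct elements of $R$ cover each element of
$\Gamma\setminus N$ exactly $m/n$ times and avoid $N$. We call such a set an \emph{$(m,n)$-RDS};
all groups in this paper are finite and abelian. Equivalently, $R$ is a transversal of $N$ and
\begin{equation}\label{eq:crit}
|\chi(R)|^2=m\qquad\text{for every character $\chi$ of $\Gamma$ that is nontrivial on $N$,}
\end{equation}
see \cite[Prop.~1.1]{fx}. Adapting the terminology of \cite{schmidt}, we say that $R$ is \emph{naive}
if $\chi(R)/\sqrt m$ is a root of unity for all these $\chi$.

\medskip

Write $\nu_p(m)$ for the largest power of the prime $p$ dividing $m$.
Godsil and Roy \cite{gr} showed that an $(m,n)$-RDS yields $n+1$ mutually unbiased bases of
$\mathbb C^m$, while tensor products yield $1+\min_{p\mid m}\nu_p(m)$ such bases. This led Wocjan
to the following question, recorded by Feng and Xiang \cite[\S1]{fx}: is there an $(m,n)$-RDS with
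\begin{equation}\label{eq:wocjan}
n>\min_{p\mid m}\nu_p(m)\,?
\end{equation}
Here $m$ cannot be a prime power, and for $n>2$ few examples with such $m$ are known.
Davis, Jedwab and Mowbray \cite{djm} and Leung, Ling and Ma \cite{llm} obtained
$(m,n)=(p^{2t}(p+1),p+1)$ for $p=2$ and for Mersenne primes $p$, and Feng \cite{feng} obtained
$(m,n)=(p(p+1),p)$ for Mersenne primes. None of these satisfies \eqref{eq:wocjan}.
The tensor product bound for unbiased bases has been exceeded by other means, by Wocjan and Beth
\cite{wb} and recently by C\'ardenes Wuttig and Tindall \cite{cwt}, but to our knowledge
the question on relative difference sets has remained open. We settle it by determining the
possible odd parts of $m$ for every power of $2$ in the role of $n$.

\begin{theorem}\label{thm:main}
Let $n=2^b$ with $b\ge1$, and let $m_0$ be an odd positive integer. A $(2^tm_0,n)$-RDS exists for
some $t$ if and only if
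\begin{equation}\label{eq:powerful}
p^2\mid m_0\qquad\text{for every prime $p$ dividing $m_0$.}
\end{equation}
If \eqref{eq:powerful} holds, then a $(2^tm_0,n)$-RDS exists for all sufficiently large $t$.
\end{theorem}

Taking $m_0=9$ and $b\ge4$ gives the following.

\begin{corollary}\label{cor:wocjan}
There are $(m,n)$-RDSs satisfying \eqref{eq:wocjan}. Indeed, $n$ can be arbitrarily large while
$\min_{p\mid m}\nu_p(m)=9$.
\end{corollary}

Theorem~\ref{thm:main} also allows values such as $m_0=27$, whereas the odd part of $m$ is a square
in all earlier abelian examples with even $n$ that we know of. For $n=2$, the theorem is the abelian
counterpart of the asymptotic existence theorem of de Launey and Smith \cite{dls}, in which
nonabelian groups are admitted and $m_0$ is unrestricted.

Part (a) of the next proposition is the necessity of \eqref{eq:powerful}. Part (b) shows that a naive
RDS with $n$ a prime power never satisfies \eqref{eq:wocjan}, because $n$ divides $m$. Both
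arguments are of a standard kind going back to Turyn \cite{turyn}; compare also \cite[\S3]{fx}.
For a group ring element $S=\sum S_aa$ with complex coefficients, put $S^*=\sum\ov{S_a}\,a^{-1}$.

\begin{proposition}\label{prop:nec}
Let $R$ be an $(m,n)$-RDS and let $p\nmid n$ be a prime with $\nu_p(m)=p^e>1$.
\begin{enumerate}
\item[(a)] We have $e\ge2$.
\item[(b)] If $R$ is naive, then $e$ is even and $n\le p^{e/2}+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Gamma=P\times\Gamma'$ with $|P|=p^e$, so that $N\le\Gamma'$. Let $\xi$ be a primitive
$|\Gamma'|$th root of unity. The prime $p$ is unramified in $\Z[\xi]$.

(a) Suppose $e=1$ and write $R=\sum_{a\in P}aR_a$. Each $R_a$ is a transversal of $N$ in $\Gamma'$.
Fix a nontrivial character $\lambda$ of $N$ and a prime ideal $\fp$ of $\Z[\xi]$ above $p$.
If $\chi$ is a character of $\Gamma'$ extending $\lambda$, then $S=\sum_a\chi(R_a)a$ satisfies
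$SS^*=m$ by \eqref{eq:crit}. As $m$ has $\fp$-adic valuation $1$, one of $S,S^*$ has a coefficient
sum outside $\fp$ and thus is a unit of the local ring $\Z[\xi]_\fp[P]$. The other one then vanishes
modulo $\fp$. Hence $|\chi(R_1)|^2\in\fp$. But the sum of $|\chi(R_1)|^2$ over the $m/p$ extensions
$\chi$ of $\lambda$ equals $(m/p)^2$, which is not in $\fp$.

(b) If $\chi$ is a character of $\Gamma'$ nontrivial on $N$, then $\chi(R)^2/m$ is a root of unity.
So $\chi(R)$ has valuation $e/2$ at every prime ideal above $p$, and $e$ is even. The other characters
of $\Gamma'$ take the values $0$ and $m$ on $R$. By Fourier inversion, all the numbers
$r_g=|R\cap Pg|$, $g\in\Gamma'$, are divisible by $p^{e/2}$. Counting quotients lying in $P$ gives
\[
p^{e/2}m=p^{e/2}\sum_g r_g\le\sum_g r_g^2=m+\frac mn(p^e-1),
\]
and the bound follows.
\end{proof}

Non-naive values are therefore indispensable. We take them from Schmidt \cite{schmidt}, who obtained
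the first non-naive Hadamard difference sets by multiplying the quadratic Gauss sum $\sqrt{-3}$ with
the number $1+\zeta_8+\zeta_8^3$ of modulus $\sqrt3$, and by carrying such \emph{Gauss values} from a
few seeds through a recursion. The second factor is, up to a root of unity and conjugation, an
Eisenstein sum \cite[Ch.~12]{bew}, and so it has an analogue for each odd prime.

\begin{lemma}\label{lem:X}
Let $p$ be an odd prime and let $\zeta$ be a primitive $2^k$th root of unity, where
$2^k\ge\nu_2(p^2-1)$. There is $X_p\in\Z[\zeta]$ with $X_p\ov{X_p}=p$, and $X_p$ and $\ov{X_p}$
generate the unit ideal.
\end{lemma}

\begin{proof}
Let $\chi$ be a multiplicative character of $\F_{p^2}$ of order $\nu_2(p^2-1)$. Since $\chi(-1)=-1$,
its restriction $\chi_0$ to $\F_p^*$ is nontrivial. Put $X_p=\sum_{\Tr x=1}\chi(x)$. Sorting the terms
of the Gauss sum $g(\chi)$ by their trace gives $g(\chi)=g(\chi_0)X_p$. As $|g(\chi)|^2=p^2$ and
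$|g(\chi_0)|^2=p$, we get $X_p\ov{X_p}=p$. The two factors are coprime because $p$ is unramified in
$\Z[\zeta]$.
\end{proof}

The remaining sections prove the sufficiency of \eqref{eq:powerful}. Section~\ref{sec:frame} develops
a recursion for perfect arrays whose entries are group ring elements, and shows that it can reach any
distribution of entries with the right span and second moment. Section~\ref{sec:supply} supplies
distributions of transversals with prescribed second moment. Section~\ref{sec:seeds} constructs the
seeds, and Section~\ref{sec:closure} matches the seeds with the supply.

Several ingredients have well-known ancestors. Concatenation along characters is the device of McFarland
\cite{mcf} that underlies the building sets of Davis and Jedwab \cite{dj}. Replacing two entries by
their sum and difference is modelled on the two-level operations of exact circuit synthesis \cite{gs}.
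Passing from a signed solution of linear equations to a positive one is familiar from the work of
Graver and Jurkat \cite{gj} and Wilson \cite{wilson} on designs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Perfect Array Framework}\label{sec:frame}

Put $\D=\Z[1/2]$ and call its elements \emph{dyadic}. In this section and the next, $G$ is a
multiplicatively written group with an elementary abelian subgroup $N$ of order $n=2^b>1$, and
$v=|G|/n$. We fix an isomorphism $\theta\colon(\F_n,+)\to N$, identify subsets of $G$ with their sums
in the group ring, and denote by $\cX$ the set of characters of $G$ that are nontrivial on $N$. Let
\[
\Lambda=\{\alpha\in\D[G]:N\alpha=0\}.
\]
This free $\D$-module consists of the elements whose coefficients sum to zero on each coset of $N$.
A transversal $T$ of $N$ gives the element $\tau(T)=T-\frac1nG$ of $\Lambda$, and
$\chi(\tau(T))=\chi(T)$ for $\chi\in\cX$. The letters $H$ and $Z$ denote elementary abelian $2$-groups,
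written additively.

\begin{definition}\label{def:array}\leavevmode
\begin{enumerate}
\item[(i)] An element $\alpha\in\Lambda$ is \emph{flat} if $|\chi(\alpha)|^2=v$ for all $\chi\in\cX$.
\item[(ii)] An \emph{array} on $H$ is a map $F\colon H\to\Lambda$. It is \emph{perfect of weight} $w>0$ if
$\bigl|\sum_{u\in H}\varphi(u)\chi(F(u))\bigr|^2=w$ for all $\chi\in\cX$ and all characters $\varphi$ of $H$.
\item[(iii)] Let $\mathcal M$ be the $\D$-module generated by symbols $\sy\alpha$, $\alpha\in\Lambda$,
subject only to $\sy{-\alpha}=\sy\alpha$ and $\sy0=0$. A \emph{measure} is an element of $\mathcal M$ with
nonnegative coefficients. Its \emph{mass} is the sum of these coefficients, and its \emph{support} is the
set of those $\alpha\ne0$ for which $\sy\alpha$ has a positive coefficient.
\item[(iv)] The \emph{distribution} of an array $F$ is $\sum_u\sy{F(u)}$. A measure $\mu$ is
\emph{realizable} if $2^e\mu$ is the distribution of a perfect array for some integer $e$.
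\item[(v)] The \emph{moment} of $\mu=\sum c_\alpha\sy\alpha\in\mathcal M$ is the $G\times G$ matrix
$M(\mu)=\sum c_\alpha\,\alpha\alpha^{\mathsf T}$, where $\alpha$ is read as a column vector.
\end{enumerate}
\end{definition}

In (iv) the exponent $e$ can be taken as large as we please: the tensor product with the array
$(1,1,1,-1)$ on $\Z_2^2$ preserves perfectness and multiplies the distribution by $4$.

All our arrays are built by the following two operations.

\begin{lemma}\label{lem:ops}\leavevmode
\begin{enumerate}
\item[(a)] Let $F$ be perfect of weight $w$ on $H$. Then so are its translates and the arrays $gF$,
$g\in G$. If $\iota\colon H\to Z$ is affine, then the \emph{lift} of $F$ along $\iota$, which has entry
$F(u)$ at $(u,\iota(u))$ and is zero elsewhere, is perfect of weight $w$ on $H\times Z$.
\item[(b)] Let $F_i$, $i\in I$, be perfect arrays of equal weight on $H$. If $I$ is an $\F_2$-space,
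respectively an $\F_n$-space, with a nondegenerate bilinear form $i\cdot x$, then the \emph{concatenation}
\[
(u,x)\mapsto\sum_{i\in I}(-1)^{i\cdot x}F_i(u),\qquad\text{respectively}\qquad
(u,x)\mapsto\sum_{i\in I}\theta(i\cdot x)F_i(u),
\]
is perfect on $H\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each character sum of the new array is a root of unity times a character sum of $F$.

(b) Fix $\chi\in\cX$. As $i$ runs over $I$, the functions $x\mapsto(-1)^{i\cdot x}$, respectively
$x\mapsto\chi(\theta(i\cdot x))$, run over the characters of $I$. So each character sum of the
concatenation is $|I|$ times a character sum of a single $F_i$.
\end{proof}

\begin{lemma}\label{lem:flat}
A measure of mass $1$ whose support consists of flat elements is realizable.
\end{lemma}

\begin{proof}
Write the measure as $\mu=|H|^{-1}\sum_{i\in H}\sy{\alpha_i}$ for a suitable $H$. The array $F_i$ with the
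single nonzero entry $\alpha_i$ at position $i$ is perfect of weight $v$. The concatenation of the $F_i$
with signs has entry $\pm\alpha_u$ at $(u,x)$, so its distribution is $|H|^2\mu$.
\end{proof}

We now describe how entries can be changed. For $\alpha,\beta\in\Lambda$ and dyadic $c>0$, a \emph{move}
replaces a summand
\begin{equation}\label{eq:move}
2c\sy\alpha+2c\sy\beta\qquad\text{by}\qquad c\sy{\alpha+\beta}+c\sy{\alpha-\beta},
\end{equation}
or conversely, in a measure. Here it is understood that the rest of the measure is nonnegative.
We write $\mu\sim\mu'$ if finitely many moves lead from $\mu$ to $\mu'$. This equivalence relation is
preserved when both sides are multiplied by a positive dyadic number, or when the same measure is added
to both sides. The case $\alpha=\beta$ of \eqref{eq:move} exchanges $4c\sy\alpha$ and $c\sy{2\alpha}$.

\begin{lemma}\label{lem:move}
If $\mu$ is realizable and $\mu\sim\mu'$, then $\mu'$ is realizable.
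\end{lemma}

\begin{proof}
First let $\mu'$ arise from $\mu$ by the forward move \eqref{eq:move}. We may assume $\alpha,\beta\ne0$, as
otherwise $\mu'=\mu$. Let $F$ be a perfect array on $H$ with distribution $2^e\mu$, where $2^ec\in\Z$. Match
$2^{e+1}c$ positions with entry $\pm\alpha$ to equally many further positions with entry $\pm\beta$.
This divides the positions of the nonzero entries into pairs and singletons.

Embed $H$ as an additive subgroup in a finite field $\F$ of characteristic $2$. Choose $L\colon H\to\F$ such
that two distinct positions with nonzero entries have the same label $L$ exactly when they are matched.
Let $Y=\{y\in\F^H:\sum_sy_s=0\}$ and $I=H\times Y$. For $(i,y)\in I$, lift the translate $u\mapsto F(u+i)$
along the affine map
\[
\iota_{i,y}\colon H\to\F^H,\qquad \iota_{i,y}(u)=\bigl(L(s+i)+(u+s)y_s\bigr)_{s\in H}.
\]
For fixed $u$ and $i$, the map $y\mapsto\iota_{i,y}(u)$ is a bijection from $Y$ onto
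$\{z\in\F^H:z_u=L(u+i)\}$, because $u+s\ne0$ for $s\ne u$.

Concatenate these lifts with signs. By Lemma~\ref{lem:ops}, the result is perfect. Its entry at $(u,z,x)$ is
a sum $\sum\pm F(u')$ over the positions $u'$ with $L(u')=z_u$, and for fixed $(u,z)$ the signs are
distinct characters of $I$ evaluated at $x$. Put $C=|H||Y||I|$. A singleton $\{u'\}$ thus produces $C$
entries $\pm F(u')$. A pair produces $C/2$ entries $\pm(\alpha+\beta)$ and $C/2$ entries
$\pm(\alpha-\beta)$. The new distribution is $2^eC\mu'$, and $C$ is a power of $2$.

Next let $\mu=\mu_0+c\sy{2\alpha}$. Forward moves turn each term $c'\sy\gamma$ of $\mu_0$ into
$\frac14c'\sy{2\gamma}$. Dividing all entries of the resulting array by $2$, we find that
$\frac14\mu_0+c\sy\alpha$ is realizable, and hence so is $\mu_0+4c\sy\alpha$.

Finally, a forward move turns $c\sy{\alpha+\beta}+c\sy{\alpha-\beta}$ into
$\frac c2\sy{2\alpha}+\frac c2\sy{2\beta}$, and the previous paragraph turns this into
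$2c\sy\alpha+2c\sy\beta$. So backward moves preserve realizability as well.
\end{proof}

Moves change neither the moment of a measure nor the $\D$-span of its support. For measures whose
support spans $\Lambda$, there is no further invariant.

\begin{theorem}[Moments]\label{thm:moment}
Let $\mu,\nu$ be measures with $M(\mu)=M(\nu)$, and suppose that both supports span $\Lambda$ over $\D$.
Then $\mu\sim\nu$.
\end{theorem}

\begin{proof}
Put $\Delta(\alpha,\beta)=\sy{\alpha+\beta}+\sy{\alpha-\beta}-2\sy\alpha-2\sy\beta$. We first show that these
elements span the kernel of $M$; clearly they lie in it. Let $q(\alpha)$ be the class of $\sy\alpha$ modulo
their span, and follow the Jordan--von Neumann argument with
$B(\alpha,\beta)=\frac14(q(\alpha+\beta)-q(\alpha-\beta))$. The form $B$ is symmetric, it is odd in each
variable, and $B(\alpha,\alpha)=q(\alpha)$. The parallelogram law for $q$ gives
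\[
B(\alpha+\alpha',\beta)+B(\alpha-\alpha',\beta)=2B(\alpha,\beta).
\]
Adding the same identity with $\alpha$ and $\alpha'$ interchanged shows that $B$ is biadditive, hence
$\D$-bilinear. If $(\beta_i)$ is a basis of $\Lambda$, the quotient module is therefore spanned by the
$B(\beta_i,\beta_j)$ with $i\le j$. Their moments
$\frac12(\beta_i\beta_j^{\mathsf T}+\beta_j\beta_i^{\mathsf T})$ are linearly independent, which proves the
claim. Thus
\begin{equation}\label{eq:diff}
\nu-\mu=\sum_jc_j\Delta(\alpha_j,\gamma_j),\qquad c_j\in\D.
\end{equation}

Let $V$ consist of $0$ and of all elements that lie in the support of some $\mu'\sim\mu$. If $\alpha$ and
$\beta$ lie in the supports of $\mu'\sim\mu$ and $\mu''\sim\mu$, then both lie in the support of
$\frac12(\mu'+\mu'')\sim\mu$, and one more move shows $\alpha\pm\beta\in V$. A backward move shows
$\alpha/2\in V$. So $V$ is a $\D$-module, and $V=\Lambda$. By repeated averaging we obtain $\mu'\sim\mu$
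whose support contains all nonzero elements among the $\alpha_j$, $\gamma_j$ and $\alpha_j\pm\gamma_j$.

Let $\varepsilon$ be a sufficiently small power of $\frac12$. Then the terms
$\varepsilon c_j\Delta(\alpha_j,\gamma_j)$ can be added to $\mu'$ one after another, each by a move.
By \eqref{eq:diff},
\[
2\mu\ \sim\ \mu+\mu'\ \sim\ \mu'+(1-\varepsilon)\mu+\varepsilon\nu\ \sim\ 2\mu+\varepsilon(\nu-\mu).
\]
For dyadic $0\le s\le\frac12$, the measure $\mu_s=(1-s)\mu+s\nu$ has $\frac14\cdot2\mu$ as a summand, so
$\mu_s\sim\mu_{s+\varepsilon/4}$. It follows that $\mu\sim\mu_{1/2}$. By symmetry, $\nu\sim\mu_{1/2}$.
\end{proof}

A realizable measure does not record the signs of the entries, nor the zero entries. An RDS tolerates
neither. We remove both with the help of the following count.

\begin{result}[{\cite[Thm.~6.32]{ln}}]\label{res:quad}
On an $\F_n$-space of dimension $2d\ge2$ there are quadratic forms $q_\epsilon$, $\epsilon=\pm1$, with
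nondegenerate polar forms, such that $q_\epsilon$ takes each nonzero value $n^{2d-1}-\epsilon n^{d-1}$ times
and the value $0$ exactly $n^{2d-1}-\epsilon n^{d-1}+\epsilon n^d$ times.
\end{result}

Since $N$ annihilates $\Lambda$, this means that
\begin{equation}\label{eq:gauss}
\sum_y\theta(q_\epsilon(y))\,\alpha=\epsilon n^d\alpha\qquad\text{for all }\alpha\in\Lambda.
\end{equation}

\begin{lemma}[Completion]\label{lem:complete}
Suppose there is a realizable measure of mass $1$ whose support consists of elements $\pm\tau(T)$.
Then $G\times H'$ contains a $(v|H'|,n)$-RDS relative to $N$ for some elementary abelian $2$-group $H'$.
\end{lemma}

\begin{proof}
There is a perfect array $F$ on some $H$ with exactly $2^e$ nonzero entries, all of the form $\pm\tau(T)$.
After padding with zeros, which is a lift, we may assume that $|H|/2^e$ is a power of $n$. Embed $H$
additively in an extension field $\F$ of $\F_n$ of order $n^{2d}$, and regard $q_{\pm1}$ as forms on $\F$.
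Let $(F_i)_{i\in I}$ list all $|H|$ translates of $F$, each repeated $|\F|/2^e$ times. Since $|I|$ is a power
of $n$, we may take $I$ to be an $\F_n$-space.

For each $s\in H$, exactly $|\F|$ indices $i$ satisfy $F_i(s)\ne0$. Choose $L_s\colon I\to\F$ which maps these
indices bijectively onto $\F$. Choose signs $\epsilon(i,s)$ such that $\epsilon(i,s)F_i(s)$ is zero or of the
form $\tau(T)$. For $(i,y)\in I\times\F^H$, lift the array
\[
\theta\Bigl(\sum_{s\in H}q_{\epsilon(i,s)}(y_s)\Bigr)F_i\qquad\text{along}\qquad
u\mapsto\bigl(L_s(i)+(u+s)y_s\bigr)_{s\in H}.
\]
Concatenate these lifts by means of $\theta$, using the trace form of $\F/\F_n$ on each coordinate $y_s$.
We obtain a perfect array on $H'=H\times\F^H\times(I\times\F^H)$.

Consider its entry at $(u,z,x)$. A pair $(i,y)$ contributes only if $F_i(u)\ne0$ and $L_u(i)=z_u$, and this
holds for exactly one $i$. The coordinates $z_s$ with $s\ne u$ then determine the corresponding $y_s$,
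while $y_u$ is free. With $\epsilon=\epsilon(i,u)$, the entry is therefore
\[
\theta(c)\sum_{y_u\in\F}\theta\bigl(q_\epsilon(y_u)+\Tr(y_ux_u)\bigr)F_i(u)
\]
for some $c\in\F_n$. As the polar form is nondegenerate, there is $y_0$ with
$q_\epsilon(y)+\Tr(yx_u)=q_\epsilon(y+y_0)-q_\epsilon(y_0)$ for all $y$. By \eqref{eq:gauss}, the entry equals
$n^d\theta(c')\,\epsilon F_i(u)$ for some $c'$, and this is $n^d\tau(T)$ for a transversal $T$.

Dividing by $n^d$ gives a perfect array $h\mapsto\tau(T_h)$ on $H'$. The set $R=\bigcup_hT_h\times\{h\}$ is a
transversal of $N$ in $G\times H'$, of size $m=v|H'|$, and $|\chi(R)|^2$ takes the same value on all $m(n-1)$
characters that are nontrivial on $N$. By Parseval's identity these values sum to $m^2n-m^2$. Hence
\eqref{eq:crit} holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Supply of Transversals}\label{sec:supply}

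We partition $G\times G$ matrices into blocks according to the cosets of $N$. Let $M_0$ be the block
diagonal matrix with
\[
M_0(g,g')=\frac{\delta_{g,g'}}n-\frac1{n^2}\qquad\text{for }gN=g'N.
\]
It is the moment of a uniformly random transversal. Near $M_0$, the off-diagonal blocks can be
prescribed freely.

\begin{theorem}[Supply]\label{thm:supply}
Let $M$ be a symmetric $G\times G$ matrix with rows in $\Lambda$ and with the same diagonal blocks as $M_0$.
Suppose all its other entries have absolute value at most $|G|^{-2}$. Then $M=M(\nu)$ for a measure $\nu$ of
mass $1$ whose support consists of all elements $\pm\tau(T)$. This support spans $\Lambda$.
\end{theorem}

\begin{proof}
For each of the $n^v$ transversals $T$ put
\[
\pi(T)=n^{-v}\Bigl(1+n^2\sum_{\{g,g'\}\subseteq T,\ g\ne g'}M(g,g')\Bigr).
\]
This number is dyadic, and it is positive because the sum has fewer than $v^2=|G|^2/n^2$ terms.
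Every block of $M$ has zero row and column sums. Hence $\pi$ is a probability distribution, each $g$ lies in
$T$ with probability $1/n$, and elements $g,g'$ of distinct cosets both lie in $T$ with probability
$n^{-2}+M(g,g')$. The coefficient of $g$ in $\tau(T)$ is $1_{g\in T}-1/n$. So the moment of
$\nu=\sum_T\pi(T)\sy{\tau(T)}$ is the covariance matrix of the indicators $1_{g\in T}$, which is $M$.
Finally, the differences $\tau(T)-\tau(T')$ include all $g-g'$ with $gN=g'N$, and these span $\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Seeds}\label{sec:seeds}

From now on, $m_0=\prod_pp^{e_p}$ is odd and satisfies \eqref{eq:powerful}. Fix $k\ge3$ with
$2^k\ge\nu_2(p^2-1)$ for all $p\mid m_0$. Let $\zeta$ be a primitive $2^k$th root of unity, and put
\[
\cO=\D[\zeta],\qquad A=\prod_p\Z_p^{e_p},
\]
where $A$ is written multiplicatively. A \emph{seed} on $A$ is an element $S=\sum S_aa$ of $\cO[A]$ with
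$SS^*=|A|$. Its \emph{energy} is $E(S)=\sum_a|S_a|^2a$.

Because of the condition on the diagonal blocks in Theorem~\ref{thm:supply}, we need a dyadic combination
of energies that is constant on $A$. Averaging over the translates of a seed is not allowed, since it
requires division by $|A|$. This is where the Gauss values and condition \eqref{eq:powerful} enter.

\begin{theorem}\label{thm:seed}\leavevmode
\begin{enumerate}
\item[(a)] The seeds span $\cO[A]$ over $\D$.
\item[(b)] There are finitely many seeds $S$ and numbers $w_S\in\D$, possibly negative, such that
$\sum_Sw_S|S_a|^2=1$ for all $a\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $X=\prod_pX_p^{e_p}$. The elements $\zeta^jXa$ and $\zeta^j\ov Xa$ with $a\in A$ are seeds, and
$X,\ov X$ generate the unit ideal by Lemma~\ref{lem:X}.

(b) A product of seeds on the Sylow subgroups is a seed on $A$, and its energy is the product of their
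energies. We may therefore assume $A=\Z_p^e$ with $e\ge2$. Write $X=X_p$ and let $J$ be the $\D$-span of all
energies. We must show that $\sum_{a\in A}a\in J$. Since $E(aS)=aE(S)$, the set $J$ is a $\D[A]$-module.
It contains $E(X^e)=p^e$.

Let $U\le A$ have order $p$ and generator $g$, and put $\eta=\sum_{j=1}^{p-1}\bigl(\frac jp\bigr)g^j$.
Then $\eta U=0$ and $\eta\eta^*=p-U$. Consider
\[
S_\pm=\zeta^jX^{e-1}\eta\ \pm\ \ov X^{\,e-2}\,U.
\]
We have $S_\pm S_\pm^*=p^{e-1}(p-U)+p^{e-2}\cdot pU=p^e$, so these elements are seeds. At characters
nontrivial on $U$, their values are $\zeta^jX^{e-1}$ times a quadratic Gauss sum. With $c=2e-3\ge1$,
\[
E(S_+)-E(S_-)=2\bigl(\zeta^jX^c+\zeta^{-j}\ov X^{\,c}\bigr)\eta.
\]
Hence $(yX^c+\ov y\,\ov X^{\,c})\eta\in J$ for all $y\in\cO$. By Lemma~\ref{lem:X}, there are
$y_1,y_2\in\cO$ with $y_1X^c+y_2\ov X^{\,c}=1$. The choice $y=\frac12(y_1+\ov{y_2})$ shows that $\eta\in J$.
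Thus $p-U=\eta^*\eta\in J$.

Finally, write $A=U_1\times\dots\times U_e$ with subgroups $U_i$ of order $p$. The element
$U_1\cdots U_e-p^e$ lies in the ideal of $\D[A]$ generated by the $U_i-p$, and so it lies in $J$.
As $p^e\in J$, we get $\sum_{a\in A}a=U_1\cdots U_e\in J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Closure}\label{sec:closure}

We apply Sections~\ref{sec:frame} and~\ref{sec:supply} to
\[
G=A\times K,\qquad K=\Z_{2^k}^b,\qquad N=\{x\in K:x^2=1\},
\]
so that $n=2^b$ and $v=m_0|K|/n$. The characters of $K$ that are nontrivial on $N$ are exactly those of
order $2^k$. Let $\rho_1,\dots,\rho_r$ represent their Galois orbits. As $|K|$ is invertible in $\D$, the
primitive idempotents of $\mathbb Q[K]$ lie in $\D[K]$. Consequently
\begin{equation}\label{eq:iso}
\Lambda\to\cO[A]^r,\qquad\alpha\mapsto(\rho_1(\alpha),\dots,\rho_r(\alpha)),
\end{equation}
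is an isomorphism of $\D$-modules. The number $\omega=(1+\sqrt{-1})^{(k-1)b}$ is a unit of $\cO$ with
$|\omega|^2=|K|/n$. If $S_1,\dots,S_r$ are seeds, then the element corresponding to
$(\omega S_1,\dots,\omega S_r)$ is flat, because the identities $S_jS_j^*=m_0$ are preserved by Galois
conjugation.

\begin{theorem}[Matching]\label{thm:match}
There is a measure $\mu$ of mass $1$ such that the support of $\mu$ consists of flat elements and spans
$\Lambda$, and $M(\mu)$ satisfies the hypotheses of Theorem~\ref{thm:supply}.
\end{theorem}

\begin{proof}
Changing the sign of one component in \eqref{eq:iso} preserves flatness. Together with
Theorem~\ref{thm:seed}(a), this shows that the flat elements span $\Lambda$.

For a seed $S$, let $\alpha_S$ be the flat element corresponding to $(\omega S,\dots,\omega S)$. With the
numbers $w_S$ of Theorem~\ref{thm:seed}(b), put
\[
\mu_*=\frac1{|K|}\sum_S\sum_{h\in K}w_S\sy{h\alpha_S}\in\mathcal M.
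\]
Write $\alpha_S=\sum_{a\in A}a\,\alpha_{S,a}$ with $\alpha_{S,a}\in\D[K]$, and let $\rho$ be a character of
$K$. By Theorem~\ref{thm:seed}(b) and Galois conjugation, $\sum_Sw_S|\rho(\alpha_{S,a})|^2$ equals $|K|/n$ if
$\rho$ is nontrivial on $N$. Otherwise it is $0$. For $g\in aK$ and $x\in N$, Fourier inversion on $K$ now gives
\[
M(\mu_*)(g,gx)=\frac1{|K|^2}\sum_\rho\rho(x)\sum_Sw_S|\rho(\alpha_{S,a})|^2
=\frac1{n|K|}\Bigl(|K|\delta_{x,1}-\frac{|K|}n\Bigr)=M_0(g,gx).
\]
So $M(\mu_*)$ has the same diagonal blocks as $M_0$.

Choose a finite set $\cF$ of flat elements which spans $\Lambda$, contains the $\alpha_S$ used above, and is
closed under multiplication by $G$. Let $\mathcal A$ be the set of real vectors $(c_\alpha)_{\alpha\in\cF}$ for
which $\sum c_\alpha\alpha\alpha^{\mathsf T}$ has the same diagonal blocks as $M_0$. This affine space is
defined by rational equations, and it contains a dyadic point, given by $\mu_*$. Its direction space has a
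basis of integer vectors, so its dyadic points are dense in it.

A flat element $\alpha$ satisfies $\alpha\alpha^*=v(1-N/n)$, which is to say that
\begin{equation}\label{eq:orbit}
\frac1{|G|}\sum_{g\in G}(g\alpha)(g\alpha)^{\mathsf T}=M_0.
\end{equation}
In particular, $\alpha\alpha^{\mathsf T}$ has the same trace as $M_0$, and so $\sum c_\alpha=1$ on $\mathcal A$.
By \eqref{eq:orbit}, the constant vector $c_\alpha=1/|\cF|$ lies in $\mathcal A$ and has
$\sum c_\alpha\alpha\alpha^{\mathsf T}=M_0$. Take a dyadic point $(c_\alpha)$ of $\mathcal A$ so close to this
vector that all $c_\alpha$ are positive and all entries of $\sum c_\alpha\alpha\alpha^{\mathsf T}-M_0$ have absolute
value at most $|G|^{-2}$. Then $\mu=\sum c_\alpha\sy\alpha$ has the required properties.
\end{proof}

To pass from one value of $t$ to all large ones, we use a classical family.

\begin{result}[{see \cite{pott}}]\label{res:z4}
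For every $s\ge1$, the group $\Z_4^s$ contains a $(2^s,2^s)$-RDS relative to its subgroup isomorphic to $\Z_2^s$.
\end{result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:powerful} is necessary by Proposition~\ref{prop:nec}(a). Assume that it holds, and let
$\mu$ be the measure of Theorem~\ref{thm:match}. It is realizable by Lemma~\ref{lem:flat}.
Theorem~\ref{thm:supply} provides a measure $\nu$ of mass $1$ with $M(\nu)=M(\mu)$ whose support consists of
elements $\pm\tau(T)$ and spans $\Lambda$. By Theorem~\ref{thm:moment} we have $\mu\sim\nu$, so $\nu$ is
realizable by Lemma~\ref{lem:move}. Lemma~\ref{lem:complete} now yields a $(2^{t_0}m_0,n)$-RDS $R$, for some
$t_0$, in a group $\Gamma=A\times K\times H'$.

Let $s\ge b$, let $R'\subseteq\Z_4^s$ be as in Result~\ref{res:z4}, with forbidden subgroup $N'$, and choose an
epimorphism $f\colon N'\to N$. The image of $R\times R'$ in
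\[
(\Gamma\times\Z_4^s)/\{(f(x)^{-1},x):x\in N'\}
\]
is a transversal of the image of $N$. A character of this quotient that is nontrivial on $N$ is also nontrivial
on $N'$, so \eqref{eq:crit} holds with $m=2^{t_0+s}m_0$. Hence a $(2^tm_0,n)$-RDS exists for all $t\ge t_0+b$.
\end{proof}

\begin{remark}
Every step above is effective, but the resulting $t_0$ is enormous, and we have not tried to reduce it.
The construction needs $N$ to be a $2$-group. It says nothing about odd $n$, nor about the open problem of
whether an abelian $(m,n)$-RDS exists with $n$ not a prime power.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
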